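# Cross Validating an Arbitrary Denoiser Under Unknown Noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a cross validation procedure for signal denoising that treats the estimators as black boxes and does not use the law of the noise. It adds a small amount of artificial noise, runs each estimator once, and compares the fits by an importance weighted validation error. For independent, possibly non-identically distributed errors, the selected fit matches the best fit up to a constant factor. For i.i.d. errors the factor is nearly one, provided the best fit has small entrywise errors. Polynomial tails are allowed. Some perturbation of the data is shown to be necessary in general. For Gaussian errors of unknown variance, a second procedure competes with the oracle on the unperturbed data, with factor nearly one, at most noise levels.

## 1 Introduction

Cross validation (CV) is attractive because it needs neither a formula for the estimator nor a model for the noise. In fixed design, its theory has so far needed one or the other.

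Chaudhuri and Chatterjee (2022) gave a CV framework for the subgaussian sequence model and applied it to Trend Filtering, Dyadic CART, singular value thresholding and the Lasso. Each application requires a *completion estimator*, which works with missing entries, and a separate analysis of it. Their generic construction, zero doubling, raises the noise level by the sup norm of the signal. Their stated aim is a CV version of any tuned method that loses at most logarithmic factors. This leads to our question.

***Can every family of denoisers be cross validated, as a black box and under an unknown noise law, essentially as well as an oracle could tune it?***

**Theorem (Informal).** *Take any family of polynomially many estimators, and let OPT be the smallest squared error in the family when artificial noise of vanishing variance is added to the data. Without knowing the noise law, one can select a fit whose squared error is, with high probability,*

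1. *at most $(\log\log n)^C(\mathrm{OPT}+\log^2 n)$, for independent subexponential errors;*
2. *$(1+o(1))\,\mathrm{OPT}$, if moreover the errors are i.i.d., $\mathrm{OPT}\ge\log^3 n$, and the best fit has small entrywise errors.*

The closest earlier results fall into three groups.

- Oracle inequalities based on Stein's formula cover projections, affine estimators and Lipschitz estimators under Gaussian noise (Leung and Barron, 2006; Bellec, 2018; Peng, 2026; Bellec and Zhang, 2021).
- Adding and subtracting artificial noise handles arbitrary estimators, but requires a known noise law or parametric family (Nemirovski, 2000; Tian, 2020; Oliveira, Lei and Tibshirani, 2021; Leiner et al., 2025). Masking entries avoids this requirement but changes the estimator (Batson and Royer, 2019).
- Baraud, Giraud and Huet (2014) select among arbitrary estimators under Gaussian noise of unknown variance. Their leading constant exceeds one, and their bound includes the cost of approximating the fits by a chosen collection of subspaces.

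We know of no earlier oracle inequality of the above kind for arbitrary estimators and an unknown noise law.

**Outline.** Section 2 gives the framework and the general risk bound. Section 3 treats Gaussian noise. Section 4 gives applications and Section 5 discusses limitations. The proofs are in Sections 6 and 7.

**Notation.** We observe $y=\theta+\epsilon\in\mathbb R^n$, with $n\ge3$. The estimators $f_\lambda:\mathbb R^n\to\mathbb R^n$, $\lambda\in\Lambda$, are arbitrary measurable maps, and $M=|\Lambda|$. We write $\|\cdot\|$ for the Euclidean norm, $a\wedge b$ for the minimum, and $[x]_T$ for $x$ clipped to $[-T,T]$. The constant $C$ may change between lines and depends at most on the tail exponent $\nu$ below.

## 2 Cross Validation Framework

We treat two tail regimes together:

- **(E)** $w(t)=\varphi(t)=e^{|t|}$, and $\nu=1$.
- **(P)** $w(t)=(1+|t|)^\nu$ for a fixed $\nu>1$, and $\varphi(t)=1+t^2$.

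The errors are independent, have mean zero, and satisfy
$$\mathbb E\big[w(\epsilon_i/\tau)\,\varphi(\epsilon_i/\tau)\big]\le2\quad\text{for all } i, \tag{1}$$
where $\tau$ is supplied by the user. For large $\tau$, regime (E) covers all uniformly subexponential errors, and (P) covers errors with a uniformly bounded moment of order $\nu+2$.

### 2.1 A General Framework of Cross Validation

Measure the data and the fits in units of $\tau$, so that $\tau=1$. Fix $0<\delta\le1/20$. Let $g$ be the probability density proportional to $1/w$. Define the density $p$ and the positive numbers $T,R,\kappa$ by
$$p(x)=\frac{1-\delta}{\delta}\,g(x/\delta)+\delta g(x),\qquad \varphi(T)=16\delta^{-3},\qquad R=16T,\qquad \kappa=2\nu\delta^{-3}w(3R).$$
In both regimes $\kappa\le\delta^{-C}$.

> 1. Put each index in the fold $I$ independently with probability $\delta$. Independently draw $\eta_i$ from $g$ if $i\in I$, and as $\delta$ times a draw from $g$ otherwise. Set $z=y+\eta$.
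>
> 2. Compute the fits $f_\lambda(z)$, $\lambda\in\Lambda$.
>
> 3. For each fit $a$, round the clipped residuals $[y_k-a_k]_T$ towards zero to multiples of $\kappa^{-2}$. Call the results $e_k$, and set $q_a(x)=\frac1n\sum_kp(x-e_k)$.
>
> 4. Give the fit $a$ the weights
> $$W_i(a)=\mathbf 1(i\in I)\,\frac{q_a(z_i-a_i)}{\delta g(\eta_i)}.$$
>
> 5. For two fits $a,a'$, let $\Delta_i=(y_i-a_i)^2-(y_i-a_i')^2$ and $CV(a,a')=\sum_it_i$, where
> $$t_i=\begin{cases}\big[\max\{W_i(a),W_i(a')\}\,\Delta_i\big]_{\kappa^6}&\text{if } |a_i-a_i'|\le R,\\ 2\Delta_i&\text{otherwise.}\end{cases}$$
>
> 6. Output a fit $\hat\theta$ that minimizes $\max_{a'}CV(a,a')$ over the fits $a$.

Each $\eta_i$ has density $p$. In regime (E) its variance is at most $3\delta\tau^2$. The estimators see neither $I$ nor any missing entries.

### 2.2 A General Result

Let $a^*$ be the fit $f_\lambda(z)$ closest to $\theta$, and let $d=a^*-\theta$. For $0<\alpha<1$ put $L=\log(6nM/\alpha)$. Let $\Gamma=L^2$ in regime (E), and $\Gamma=L+M/\alpha$ in regime (P).

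**Theorem 2.1.** *Assume (1). There is a number $K\le\delta^{-C}$, depending only on $\delta$ and the regime, such that for every $\theta$ and every family of estimators the following hold with probability at least $1-\alpha$.*

*(a) We have*
$$\|\hat\theta-\theta\|^2\le K\|d\|^2+K\tau^2\Gamma.$$

*(b) If the errors are identically distributed, then*
$$\|\hat\theta-\theta\|^2\le(1+20\delta)\|d\|^2+K\sum_{i=1}^nd_i^2\,\mathbf 1\{|d_i|>\tau/K\}+K\tau^2\Gamma.$$

We comment on the statement.

- The comparison is with the realized error of the best fit. No stability, continuity or convexity is assumed, and the size of $\theta$ does not enter.
- Part (a) allows heteroscedastic, discrete and skewed errors, whose laws may depend on $\theta$.
- The middle term in (b) counts only coordinates where the *best* fit makes a large error. The other fits may behave arbitrarily.
- Regime (P) gives a CV guarantee under polynomial tails. Chaudhuri and Chatterjee left the heavy tailed case open.

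Letting $\tau$ grow slowly removes all need for knowledge of the noise.

**Corollary 2.2.** *Suppose $\sup_{i,n}\mathbb Ee^{c|\epsilon_i|}<\infty$ for some $c>0$, and $M$ grows polynomially in $n$. Use regime (E) with $\delta=1/\log\log n$ and $\tau=\delta^{-1/3}$. Then $\operatorname{Var}(\eta_i)\to0$, and with probability tending to one*
$$\|\hat\theta-\theta\|^2\le(\log\log n)^C\big(\|d\|^2+\log^2n\big).$$
*Suppose also that the errors are i.i.d. and that, with probability tending to one,*
$$\|d\|^2\ge\log^3n,\qquad \sum_id_i^2\,\mathbf 1\{|d_i|>1/\log n\}\le\frac{\|d\|^2}{\log n}.$$
*Then $\|\hat\theta-\theta\|/\|d\|\to1$ in probability.*

Indeed, (1) holds for large $n$ by Jensen's inequality, and Theorem 2.1 applies with $\alpha=1/n$.

The next result explains the form of Theorem 2.1.

**Proposition 2.3.** *Take regime (E) with $\tau=3$, and the two estimators $f_1\equiv0$ and $f_2=\operatorname{sign}$, applied entrywise. For every possibly randomized estimator $\tilde\theta$, there are a signal and i.i.d. errors satisfying (1) for which*
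$$P\big(\|\tilde\theta-\theta\|^2\ge n/4\big)\ge\tfrac12,\qquad \min_j\|f_j(y)-\theta\|=0,\qquad \mathbb E\|d\|^2\le4\delta n.$$

So no procedure can compete with the oracle on the unperturbed data for all estimators and noise laws. Also, the factor in (a) must be at least of order $1/\delta$, and the middle term in (b) cannot be deleted.

### 2.3 Why Does the Procedure Work?

Let $p_i$ be the density of $\xi_i=\epsilon_i+\eta_i$. Conditioning on $z$ freezes all the fits, but it changes the law of $\epsilon_i$. Dividing by the density of the artificial noise undoes this change:
$$\mathbb E\left[\frac{\mathbf 1(i\in I)}{\delta g(\eta_i)}\,F(\epsilon_i)\,\Big|\,z\right]=\frac{\mathbb EF(\epsilon_i)}{p_i(\xi_i)}. \tag{2}$$
Under these weights, $y_i$ acts as a fresh observation, whatever its law. The optimism of the training error is removed exactly.

The factor $q_a(z_i-a_i)$ is there to cancel the denominator in (2). It always does so up to a constant, which gives (a). For i.i.d. errors it does so almost exactly wherever the fit is accurate, which gives (b). Clipping limits the damage done by the remaining coordinates.

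The clipping argument follows Catoni (2012), and Step 6 is the selection rule of $\rho$-estimation (Baraud, Birgé and Sart, 2017). Using noise to keep data reusable is also the theme of Dwork et al. (2015).

## 3 Gaussian Noise of Unknown Variance

### 3.1 Background and Related Literature

Now let $\epsilon\sim N(0,\sigma^2I_n)$, with $\sigma$ unknown. For linear smoothers, generalized cross validation is asymptotically optimal under suitable conditions (Golub, Heath and Wahba, 1979; Li, 1987). We prove a counterpart for arbitrary estimators.

Our variance estimate is a confidence bound version of randomized generalized cross validation (Girard, 1989). A population analogue appears in Tachella, Davies and Jacques (2024). Our validation vector is that of Tian (2020) and Oliveira, Lei and Tibshirani (2021), with the variance estimated. The sequential comparison is in the spirit of Lepski (1990).

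### 3.2 Description of the Estimator

Fix a finite set $\mathcal U\subset(0,\infty)$. Let $N=M|\mathcal U|$ and $G=2\sqrt{\log(3N/\alpha)}$.

> 1. Draw a standard Brownian motion $(B_u)$ in $\mathbb R^n$. For $u\in\mathcal U$, set $z_u=y+B_u$ and $a_{\lambda,u}=f_\lambda(z_u)$.
>
> 2. With the convention $0/0=0$, compute
> $$S_{\lambda,u}=\frac{\langle z_u-a_{\lambda,u},B_u\rangle}{\sqrt u\,\|z_u-a_{\lambda,u}\|},\qquad \hat\sigma^2=\min_{(\lambda,u):\,S_{\lambda,u}>2G}\left\{\frac{nu}{(S_{\lambda,u}-2G)^2}-u\right\}.$$
> If no pair qualifies, or the minimum is not positive, output $y$.
>
> 3. Set $x_u=y-\hat\sigma^2B_u/u$ and $r_u=(2\hat\sigma^2+\hat\sigma^4/u)^{1/2}$.
>
> 4. Visit the fits in order of decreasing $u$, taking the first as the incumbent. A fit $a$ at level $u$ replaces the incumbent $a'$ if
> $$\|x_u-a'\|^2-\|x_u-a\|^2>2r_uG\|a-a'\|.$$
> Output the final incumbent $\hat\theta_G$.

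### 3.3 Main Results

**Theorem 3.1.** *Let $\ell_{\lambda,u}=\|a_{\lambda,u}-\theta\|$. With probability at least $1-\alpha$,*
$$\|\hat\theta_G-\theta\|\wedge\sigma\sqrt n\ \le\min_{\lambda\in\Lambda,\ u\in\mathcal U,\ u\le\sigma^2}\left\{\ell_{\lambda,u}+\frac{20\,\ell_{\lambda,u}^2}{\sigma\sqrt n}+\frac{70\,G\sigma^2}{\sqrt u}\right\}.$$

There is no entrywise condition, and the amount of perturbation is chosen automatically. This lets us return to the original data. Let
$$\rho(v)=\mathbb E\min_\lambda\|f_\lambda(y)-\theta\|^2\qquad\text{when }\sigma^2=v.$$

**Theorem 3.2.** *Let $\alpha=1/n$, $0<\gamma\le1$ and $v_0>0$. Suppose $\mathcal U$ contains $m2^k$ for all integers $m,k$ with $1\le m\le n$ and $v_0/n\le2^k\le v_0$. For every $\theta$, every family of estimators and every $t>0$, the inequality*
$$\mathbb E\big[\|\hat\theta_G-\theta\|^2\wedge\gamma^2n\sigma^2\big]\le(1+C\gamma)\,\rho(\sigma^2)+t\sigma^2 \tag{3}$$
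*holds for all $\sigma^2\in[v_0,2v_0]$ outside a set of Lebesgue measure at most*
$$Cv_0\,\frac{\log(2n)\log(3nN)}{\gamma^2t}.$$

- For $N$ polynomial in $n$, take $\gamma=1/\log n$ and $t=\log^5n$. The leading constant is then $1+o(1)$, and the exceptional fraction of noise levels is $O(1/\log n)$.
- The procedure depends on neither $\gamma$ nor $t$, and one polynomial grid serves a wide range of $v_0$. The exceptional set may depend on $\theta$ and on the family.
- Some truncation is needed when $\sigma$ is unknown. The data have the same law under $\theta=0$ with unit noise as under $\theta\sim N(0,(1-\sigma^2)I_n)$ with noise level $\sigma\ll1$. With the estimators $0$ and $y$, no procedure matches the oracle in both cases.

## 4 Applications

Any known risk bound for a well tuned estimator now transfers to a CV version. Define the subgaussian norm of $X$ as the least $s$ with $\mathbb Ee^{X^2/s^2}\le2$.

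**Corollary 4.1.** *Let the errors be i.i.d. with mean zero and subgaussian norm at most $\sigma$. Use regime (E) with $\delta=1/20$ and $\tau\ge3\sigma$. Suppose that under every i.i.d. mean zero noise of subgaussian norm at most $3\tau\sqrt{\log n}$, some $f_\lambda$ has squared error at most $r$ with probability at least $1-\beta$. Then, with probability at least $1-\alpha-\beta-1/n$,*
$$\|\hat\theta-\theta\|^2\le C(r+\tau^2L^2).$$

Under Gaussian noise, suppose $\mathcal U$ contains some $u\in[\sigma^2/2,\sigma^2]$. Theorem 3.1 then gives, simultaneously for all $\lambda$,
$$\|\hat\theta_G-\theta\|^2\wedge n\sigma^2\le C\ell_{\lambda,u}^2+C\sigma^2\log(3N/\alpha). \tag{4}$$

**Dyadic CART.** Let $k(\vartheta)$ be the size of the smallest recursive dyadic partition on whose cells $\vartheta$ is constant. For $N(0,s^2)$ errors and $\lambda\ge C_0s^2\log n$, Chatterjee and Goswami (2021, Theorem 2.1) bound the risk by
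$$\inf_\vartheta\{3\|\vartheta-\theta\|^2+2\lambda k(\vartheta)\}+C_0s^2.$$
Take dyadic grids that cover the relevant scales, with $N\le n$ and $\alpha=1/n$. Then (4) gives
$$\mathbb E\big[\|\hat\theta_G-\theta\|^2\wedge n\sigma^2\big]\le C\inf_\vartheta\big\{\|\vartheta-\theta\|^2+\sigma^2k(\vartheta)\log n\big\}.$$
The bound of Chaudhuri and Chatterjee has the additional factor $(\operatorname{range}(\theta)/\sigma+\sqrt{\log n})^2$.

**Singular value thresholding.** Let $\theta$ be an $m\times m$ matrix with singular values $s_j$, and let the errors be i.i.d. with subgaussian norm at most $s$. A threshold in $[C_0s\sqrt m,\,2C_0s\sqrt m]$ gives squared error at most $C\sum_j(ms^2\wedge s_j^2)$ with probability at least $1-2e^{-m}$ (Chaudhuri and Chatterjee, 2022, Section 5). Their CV version has $s$ of order $\sigma+\max_{ij}|\theta_{ij}|$. Up to the remainder terms and the truncation above, (4) gives $s=C\sigma$ for Gaussian noise, and Corollary 4.1 gives $s=C\tau\sqrt{\log n}$ for subgaussian noise.

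The theorems apply equally to greedy trees, random forests and neural networks in fixed design, since they use nothing about how a fit is computed.

## 5 Discussion

**Refitting.** Our procedures return a fit to the perturbed data. To obtain a fit to $y$, choose $\tilde\lambda$ to minimize $\|f_\lambda(y)-\hat\theta\|$, as in the last step of Chaudhuri and Chatterjee's framework. The triangle inequality gives
$$\|f_{\tilde\lambda}(y)-\theta\|\le\min_\lambda\|f_\lambda(y)-\theta\|+2\|\hat\theta-\theta\|.$$

**Limitations.** The constants in Section 2 are very large. That procedure shows what is attainable, and it is not calibrated for practical use. In regime (P), the artificial noise has heavier tails than the errors. We do not analyze ordinary $K$-fold CV, and we report no simulations.

## 6 Proof of the General Risk Bound

Take $\tau=1$. The letter $K$ denotes a fixed power of $\kappa$ times a constant, and may increase between lines. We use the inequalities $R\ge1$, $\kappa\ge6R$ and $\kappa\ge2\nu\delta^{-3}$ without comment. Put
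$$\Psi=\sum_id_i^2\,\mathbf 1\{|d_i|>\kappa^{-3}\},\qquad\text{so that}\qquad \|d\|^2\le n\kappa^{-6}+\Psi. \tag{5}$$

We first state the main proposition and deduce the theorem from it.

**Proposition 6.1.** *With probability at least $1-\alpha$, every fit $a$, with $b=a-\theta$, satisfies*
$$CV(a,a^*)\ge\frac{\|b\|^2}{2\kappa}-K(\|d\|^2+\Gamma). \tag{6}$$
*On the same event, if the errors are i.i.d., $L\le n\kappa^{-6}$ and $\|d\|^2\le n\kappa^{-4}$, then also*
$$CV(a,a^*)\ge(1-4\delta)\|b\|^2-(1+4\delta)\|d\|^2-K(\Psi+\Gamma). \tag{7}$$

### 6.1 Proof of Theorem 2.1

The statistic $CV$ is antisymmetric, so Step 6 gives
$$CV(\hat\theta,a^*)\le\max_aCV(a^*,a)=\max_a\{-CV(a,a^*)\}. \tag{8}$$
Applying (6) to both sides proves (a).

For (b), if $L>n\kappa^{-6}$, then (5) gives $\|d\|^2\le L+\Psi$. If $\|d\|^2>n\kappa^{-4}$, then (5) gives $\|d\|^2\le2\Psi$. In either case (a) implies (b).

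Otherwise (7) holds. Every fit has $\|b\|\ge\|d\|$, so the right side of (8) is at most $8\delta\|d\|^2+K(\Psi+\Gamma)$. Applying (7) to the left side yields
$$(1-4\delta)\|\hat\theta-\theta\|^2\le(1+12\delta)\|d\|^2+K(\Psi+\Gamma).$$
Finally, $(1+12\delta)/(1-4\delta)\le1+20\delta$, and we may take $K\ge\kappa^3$. ∎

### 6.2 Auxiliary Lemmas

**Lemma 6.2.** *For all $x,t$ and $i$,*
$$\frac{g(x)}{w(t)}\le g(x+t)\le w(t)g(x),\qquad \delta g\le p\le\frac g\delta,\qquad \frac\delta2\,g\le p_i\le\frac2\delta\,g. \tag{9}$$
*Both $\log p$ and $\log p_i$ are $(\nu/\delta)$-Lipschitz. Given $z$, the triples $(\epsilon_i,\eta_i,\mathbf 1(i\in I))$ are independent, identity (2) holds, and*
$$\mathbb E[\varphi(\epsilon_i)\mid z]\le4\delta^{-2},\qquad |\mathbb E[\epsilon_i\mid z]|\le T. \tag{10}$$

*Proof.* The function $w$ is even and submultiplicative, which gives the first bound in (9). The second follows from $g(x/\delta)\le g(x)$. For the third, use $p_i(x)=\mathbb Ep(x-\epsilon_i)$ and $\mathbb Ew(\epsilon_i)\le2$, together with $\mathbb E[1/w(\epsilon_i)]\ge1/2$ from Jensen's inequality.

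The function $\log g$ is $\nu$-Lipschitz, and mixtures preserve a common Lipschitz bound on the log density.

The triples are independent and $z_i$ is a function of the $i$th, so they remain independent given $z$. Let $P_i$ be the law of $\epsilon_i$. On $\{i\in I\}$, the pair $(\epsilon_i,\xi_i)$ has measure $\delta g(x-t)P_i(dt)\,dx$. This gives (2), also when $F$ depends on $z$ as a fixed parameter.

Finally, (1) and (9) give
$$\mathbb E[\varphi(\epsilon_i)\mid\xi_i=x]=\frac{\mathbb E[\varphi(\epsilon_i)p(x-\epsilon_i)]}{p_i(x)}\le\frac{2g(x)/\delta}{\delta g(x)/2}=4\delta^{-2}.$$
Since $\varphi$ is convex, even and increasing in $|t|$, and $\varphi(T)\ge4\delta^{-2}$, Jensen's inequality gives the bound on the conditional mean. ∎

For i.i.d. errors, call $q_a$ *accurate* if $\sup_x|q_a(x)/p_1(x)-1|\le\delta$.

**Lemma 6.3.** *Suppose the errors are i.i.d. and $L\le n\kappa^{-6}$. With probability at least $1-\alpha/3$, $q_a$ is accurate for every $a$ with $\|a-\theta\|^2\le n\kappa^{-4}$.*

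*Proof.* Fix $x$, and let $H(t)=p(x-t)/p_1(x)$, so that $\mathbb EH(\epsilon_1)=1$. By (9), $H\le2\delta^{-2}w$. Therefore
$$|\mathbb EH([\epsilon_1]_T)-1|\le2\delta^{-2}\,\mathbb E[w(\epsilon_1)\mathbf 1\{|\epsilon_1|>T\}]\le\frac{4}{\delta^2\varphi(T)}=\frac\delta4.$$
On $[-T,T]$, the function $H$ is Lipschitz with constant $2\nu\delta^{-3}w(T)\le\kappa$.

The Dvoretzky–Kiefer–Wolfowitz inequality (Massart, 1990) bounds the uniform error of the empirical distribution function of the $\epsilon_k$ by $\sqrt{L/n}$, except with probability $2e^{-2L}\le\alpha/3$. On this event, for every $x$,
$$\Big|\frac1n\sum_kH(e_k)-\mathbb EH([\epsilon_1]_T)\Big|\le\kappa\Big(\kappa^{-2}+\frac{\|a-\theta\|}{\sqrt n}+2T\sqrt{L/n}\Big)\le\frac3\kappa\le\frac{3\delta}4.$$
The three terms account for rounding, for replacing residuals by errors, and for sampling. Since $\frac1n\sum_kH(e_k)=q_a(x)/p_1(x)$, the lemma follows. ∎

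### 6.3 Proof of Proposition 6.1

We argue conditionally on $z$, so that all the fits, including $a^*$, are fixed. For a fit $a$, put $b=a-\theta$ and $h=d-b$. In $CV(a,a^*)$ we have
$$\Delta_i=b_i^2-d_i^2+2h_i\epsilon_i=h_i(2\epsilon_i-b_i-d_i).$$
Split the indices into
$$A_1=\{|h_i|>R\},\qquad A_2=\{|h_i|\le R,\ |d_i|>R\},\qquad A_3=\{|h_i|\le R,\ |d_i|\le R\}.$$

**Step 1: large disagreements.** Let $m_i=\mathbb E[\epsilon_i\mid z]$. With probability at least $1-\alpha/3$, every fit satisfies
$$\Big|\sum_{A_1}h_i(\epsilon_i-m_i)\Big|\le C\kappa\sqrt\Gamma\,\Big(\sum_{A_1}h_i^2\Big)^{1/2}.$$
In regime (P), this follows from (10), Chebyshev's inequality and a union bound over the $M$ fits. In regime (E), (10) bounds the conditional subexponential norm of $\epsilon_i$ by $\log_2(4\delta^{-2})$. We then use Bernstein's inequality (Vershynin, 2018, Theorem 2.8.2) in place of Chebyshev's.

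On $A_1$ we have $|m_i|\le T\le|h_i|/16$. The inequality $4xy\le x^2/8+32y^2$ now gives
$$\sum_{A_1}t_i\ge\sum_{A_1}\Big(2b_i^2-2d_i^2-\tfrac38h_i^2\Big)-K\Gamma\ge\sum_{A_1}\Big(\tfrac54b_i^2-3d_i^2\Big)-K\Gamma.$$
If $i\in A_1$ and $|d_i|\le\kappa^{-3}$, then $|b_i|\ge7|d_i|$, so $3d_i^2\le b_i^2/4$. Hence
$$\sum_{A_1}t_i\ge\sum_{A_1}b_i^2-3\Psi-K\Gamma. \tag{11}$$

**Step 2: both fits are far from the signal.** On $A_2$ we have $|b_i|\le2|d_i|$ and $|d_i|\ge1$. Thus
$$t_i\ge-\kappa^6\ge b_i^2-(4+\kappa^6)d_i^2,\qquad\text{so}\qquad \sum_{A_2}t_i\ge\sum_{A_2}b_i^2-K\Psi. \tag{12}$$

**Step 3: the weighted coordinates.** The functions $q_a$ depend on $y$, but they lie in a fixed finite family. The rounded residuals take at most $\kappa^3$ values, so this family has at most $(n+1)^{\kappa^3}$ members. Fix two members $q,q'$. For $i\in A_3$, set
$$Q_i=\max\{q(\xi_i-b_i),\,q'(\xi_i-d_i)\},\qquad \omega_i=\frac{Q_i}{p_i(\xi_i)},\qquad X_i=\frac{\mathbf 1(i\in I)\,Q_i\Delta_i}{\delta g(\eta_i)}.$$
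Here $|b_i|\le2R$, so (9) gives
$$\kappa^{-1}\le\omega_i\le\kappa,\qquad Q_i\le\kappa\,\delta g(\xi_i).$$

By (2) and $\mathbb E\epsilon_i=0$,
$$\mathbb E[X_i\mid z]=\omega_i(b_i^2-d_i^2).$$
Moreover, $\Delta_i^2\le h_i^2(8\epsilon_i^2+18R^2)\le18R^2h_i^2\varphi(\epsilon_i)$. Using (2) again, then (9) and (1),
$$\mathbb E[X_i^2\mid z]\le\frac{Q_i^2}{p_i(\xi_i)}\int\frac{18R^2h_i^2\varphi(t)}{\delta g(\xi_i-t)}\,P_i(dt)\le36R^2\kappa^2h_i^2\le\kappa^4h_i^2.$$

For every real $x$ we have $\exp(-[x]_1)\le1-x+x^2$. Apply this to $x=X_i/\kappa^6$, and use conditional independence and Markov's inequality. Except with probability $e^{-s}$,
$$\sum_{A_3}[X_i]_{\kappa^6}\ge\sum_{A_3}\big(\mathbb E[X_i\mid z]-\kappa^{-6}\,\mathbb E[X_i^2\mid z]\big)-\kappa^6s.$$
Take $s=\log(3M/\alpha)+2\kappa^3\log(n+1)$ and a union bound over $a,q,q'$. We may then substitute the data dependent choices $q=q_a$ and $q'=q_{a^*}$. With probability at least $1-\alpha/3$, every fit satisfies
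$$\sum_{A_3}t_i\ge\sum_{A_3}\Big\{\omega_i(b_i^2-d_i^2)-\frac2{\kappa^2}(b_i^2+d_i^2)\Big\}-K\Gamma. \tag{13}$$
Each summand on the right is at least $b_i^2/(2\kappa)-2\kappa d_i^2$. Together with (11), (12) and $\Psi\le\|d\|^2$, this proves (6).

**Step 4: the leading constant.** Assume the hypotheses of (7), and intersect with the event of Lemma 6.3. Then $q_{a^*}$ is accurate.

If $i\in A_3$ and $|d_i|>\kappa^{-3}$, then $b_i^2\le4R^2\le\kappa^8d_i^2$. The summand in (13) is therefore at least $b_i^2-Kd_i^2$. These indices contribute at least the sum of their $b_i^2$, less $K\Psi$.

Now let $i\in A_3$ with $|d_i|\le\kappa^{-3}$. Since $\log p_1$ is $(\nu/\delta)$-Lipschitz and $\nu\kappa^{-3}/\delta\le\delta$,
$$\omega_i\ge(1-\delta)e^{-\delta}\ge1-2\delta.$$
An upper bound on $\omega_i$ is needed only when $|b_i|<|d_i|$. In that case, if $q_a$ is accurate, then $\omega_i\le(1+\delta)e^\delta\le1+3\delta$. In all cases $\omega_i\le\kappa$. As $2\kappa^{-2}\le\delta$, the summand in (13) is at least
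$$(1-3\delta)b_i^2-(1+4\delta)d_i^2-\kappa d_i^2\,\mathbf 1\{q_a\text{ is not accurate}\}.$$

If $q_a$ is not accurate, then $\|b\|^2>n\kappa^{-4}$ by Lemma 6.3. The last terms then sum to at most $n\kappa^{-5}\le\delta\|b\|^2$. Adding (11) and (12) proves (7). The three exceptional events have total probability at most $\alpha$. ∎

### 6.4 Proofs of Proposition 2.3 and Corollary 4.1

*Proof of Proposition 2.3.* In the first model, $\theta=0$ and the errors are independent uniform signs. In the second, $\theta$ is uniform on $\{-1,1\}^n$ and the errors are zero. Both satisfy (1), since $e^{2/3}<2$, and $y$ has the same law in both.

We always have $\|\tilde\theta\|+\|\tilde\theta-y\|\ge\sqrt n$. So one of the two norms is at least $\sqrt n/2$ with probability at least $1/2$. If it is the second, fix a value of $\theta$ for which this remains true.

In the first model $f_1$ is exact. In the second, $f_2(y)=\theta$, and the perturbation flips each sign with probability at most $\delta/2+e^{-1/(3\delta)}/2\le\delta$. Each flip costs $4$. ∎

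*Proof of Corollary 4.1.* Since $2|\epsilon_i|/\tau\le\epsilon_i^2/(2\sigma^2)+2\sigma^2/\tau^2$, condition (1) holds for $\tau\ge3\sigma$.

The event $\max_i|\eta_i|\le2\tau\log n$ has probability at least $1-1/n$. Given this event, the $\eta_i$ are i.i.d. and symmetric, and
$$\mathbb E\exp\{\eta_i^2/(4\tau^2\log n)\}\le\mathbb E\exp\{|\eta_i|/(2\tau)\}\le2.$$
So $\epsilon_i+\eta_i$ has conditional subgaussian norm at most $3\tau\sqrt{\log n}$. Hence $\|d\|^2\le r$ with probability at least $1-\beta-1/n$, and Theorem 2.1(a) applies. ∎

## 7 Proofs for Gaussian Noise

### 7.1 Proof of Theorem 3.1

Put $s_u^2=\sigma^2+u$, $\xi_u=z_u-\theta$, and
$$\zeta_u=\frac{\sigma\sqrt u}{s_u}\Big(\frac\epsilon{\sigma^2}-\frac{B_u}u\Big).$$
Computing covariances shows that $\zeta_u\sim N(0,I_n)$ is independent of $(z_t)_{t\ge u}$. Also
$$\frac{B_u}{\sqrt u}=\frac{\sqrt u}{s_u^2}\,\xi_u-\frac\sigma{s_u}\,\zeta_u. \tag{14}$$

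**Step 1: a good event.** We require the following.

- $\|\epsilon\|\le\sigma(\sqrt n+G)$, and $\big|\|\xi_u\|/s_u-\sqrt n\big|\le G$ for all $u\in\mathcal U$.
- $|\langle\zeta_u,e\rangle|\le G\|e\|$ whenever $e=z_u-a_{\lambda,u}$, or $e$ is the difference between a fit at level $u$ and a fit visited earlier.

The norm of a standard Gaussian vector exceeds $\sqrt n+G$ with probability at most $e^{-G^2/2}$. It falls below $\sqrt n-G$ with probability at most $e^{-G^2/4}$ (Laurent and Massart, 2000, Lemma 1). Each vector $e$ above is independent of $\zeta_u$. The total failure probability is thus at most
$$Ne^{-G^2/4}+(N+1)^2e^{-G^2/2}\le\alpha.$$

Work on the good event. Fix $\lambda$ and $u\le\sigma^2$. Write $\ell=\ell_{\lambda,u}$ and
$$D=\frac{20\ell^2}{\sigma\sqrt n}+\frac{70G\sigma^2}{\sqrt u}.$$
We may assume $D\le\sigma\sqrt n$, since otherwise there is nothing to prove. Then $G\le\sqrt n/70$, $\ell^2\le n\sigma^2/20$, and
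$$\beta:=\frac{2\ell^2}{n\sigma^2}+\frac{4Gs_u}{\sqrt{nu}}\le\frac1{10}.$$

**Step 2: the variance estimate.** By (14), every pair $(\lambda',t)$ satisfies $S_{\lambda',t}\le\sqrt{nt}/s_t+2G$. Hence every term in the minimum defining $\hat\sigma^2$ is at least $\sigma^2$.

For the fixed pair, $z_u-a_{\lambda,u}$ lies at distance $\ell$ from $\xi_u$, and $\ell<s_u\sqrt n/2\le\|\xi_u\|$. Its unit vector therefore has inner product with $\xi_u$ at least
$$\sqrt{\|\xi_u\|^2-\ell^2}\ge\|\xi_u\|-\ell^2/\|\xi_u\|.$$
Using (14) again, we obtain $S_{\lambda,u}-2G\ge(1-\beta)\sqrt{nu}/s_u>0$. Since $(1-\beta)^{-2}\le1+2.4\beta$ and $s_u^2\le2\sigma^2$,
$$\sigma^2\le\hat\sigma^2\le(1+4.8\beta)\sigma^2\le2\sigma^2. \tag{15}$$

**Step 3: the comparisons.** Set $\theta'=\theta+(1-\hat\sigma^2/\sigma^2)\epsilon$. By (15), $\|\theta'-\theta\|\le5\beta\sigma\sqrt n$. At every level $t$,
$$x_t=\theta'+\frac{\hat\sigma^2s_t}{\sigma\sqrt t}\,\zeta_t,\qquad \frac{\hat\sigma^2s_t}{\sigma\sqrt t}\le r_t.$$
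So, for a challenger $a$ at level $t$ and an incumbent $a'$, the statistic $\|x_t-a'\|^2-\|x_t-a\|^2$ is within $2r_tG\|a-a'\|$ of $\|\theta'-a'\|^2-\|\theta'-a\|^2$.

A replacement therefore moves the incumbent closer to $\theta'$. If there is no replacement, then
$$\|\theta'-a'\|^2-\|\theta'-a\|^2\le4r_tG\big(\|\theta'-a'\|+\|\theta'-a\|\big),$$
which gives $\|\theta'-a'\|\le\|\theta'-a\|+4r_tG$.

Apply this when $a_{\lambda,u}$ is visited, and note that $r_u\le\sqrt8\,\sigma^2/\sqrt u$. We get
$$\|\hat\theta_G-\theta\|\le\ell+10\beta\sigma\sqrt n+4r_uG\le\ell+D.\qquad∎$$

### 7.2 Proof of Theorem 3.2

Write $v=\sigma^2$ and $L_1=\log(3nN)$, and let $Q(v)$ be the left side of (3). For $u\in\mathcal U$ with $u\le v$, let $\ell=\min_\lambda\ell_{\lambda,u}$. Then $\mathbb E\ell^2=\rho(v+u)$.

If $\ell>\gamma\sqrt{nv}$, the truncated squared error is at most $\ell^2$. Otherwise, on the event of Theorem 3.1,
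$$\|\hat\theta_G-\theta\|\wedge\sqrt{nv}\le(1+20\gamma)\ell+140v\sqrt{L_1/u}.$$
The failure of that event contributes at most $v$ to $Q(v)$. Squaring and taking expectations gives
$$Q(v)\le(1+C\gamma)\rho(v+u)+\frac{Cv^2L_1}{\gamma u}. \tag{16}$$

Let $r=AL_1/(\gamma t)$, where $A$ is a large absolute constant. We may assume $t\le n$, since otherwise (3) always holds. We may also assume $r\le1/4$, since otherwise the claimed measure bound exceeds $v_0$. Choose a power of two $h\in[2rv_0,4rv_0)$. All positive multiples of $h$ up to $v_0$ belong to $\mathcal U$.

Call $v\in[v_0,2v_0]$ *critical* if $\rho(v)<2nv_0$ and
$$\rho(v+mh)>(1+\gamma)\rho(v)+v_0\qquad\text{for all } m\ge1 \text{ with } mh\le v_0.$$

Suppose $v$ is not critical. If $\rho(v)\ge2nv_0$, then (3) is immediate. Otherwise some $u=mh\ge rv$ violates the last display, and (16) gives
$$Q(v)\le(1+C\gamma)\rho(v)+Cv+Ctv/A.$$
Since $t\ge4A$, this implies (3) for $A$ large enough.

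It remains to measure the critical set. Let $v_1<\dots<v_k$ be critical points that are congruent modulo $h$. Then $\rho(v_{j+1})>(1+\gamma)\rho(v_j)+v_0$ for each $j<k$. For $k\ge2$ this gives
$$(1+\gamma)^{k-2}v_0<\rho(v_k)<2nv_0.$$
Hence $k\le C\log(2n)/\gamma$. Integrating over the residue class, the critical set has measure at most
$$\frac{Ch\log(2n)}\gamma\le\frac{Cv_0L_1\log(2n)}{\gamma^2t}.\qquad∎$$
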